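\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title[Rigidity of Levi flat structures]{Rigidity and non-rigidity of Levi flat structures on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bartolomeis and Iordan attached to a Levi flat structure a complex $(\fZ,\fd)$, and proved that its deformations are trivial to first order if $H^1(\fZ,\fd)=0$. We ask whether this vanishing implies rigidity on a compact manifold. The answer is negative in every odd dimension $\geqslant 7$: we construct smooth families of Levi flat structures in which $H^1(\fZ,\fd)$ vanishes for the central structure and for no other. The answer is positive in dimension $3$ and for foliations defined by a closed form, and in these cases we classify the structures with $H^1(\fZ,\fd)=0$. In general the vanishing implies triviality to infinite order, and it implies rigidity under two further analytic hypotheses. Dimension $5$ remains open.
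\end{abstract}

\maketitle

\section{Introduction}

A real hypersurface of a complex manifold whose Levi form vanishes is foliated by complex hypersurfaces. Forgetting the ambient manifold, one arrives at the notion of a Levi flat structure $(\xi,J)$ on a manifold $L$: here $\xi$ is the tangent bundle of a codimension one foliation, and $J$ is a smooth complex structure on $\xi$ which is integrable along the leaves. When $L$ is compact, we call $(\xi,J)$ \emph{rigid} if every Levi flat structure close enough to it in the $C^\infty$ topology is its pull-back by a diffeomorphism.

Fr\"olicher and Nijenhuis \cite{FN} proved that a compact complex manifold $M$ with $H^1(M,T_M)=0$ is rigid. For foliations the deformation complex is not elliptic. Hamilton \cite{H1} obtained rigidity from a strong form of the vanishing of $H^1$, namely the existence of two tame homotopy operators; see \cite{As,GZ} for accounts of this criterion and of the known examples. Langevin and Rosenberg \cite{LR} proved the stability of fibrations whose fibre has first Betti number zero.

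The deformation complex $(\fZ,\fd)$ of a Levi flat structure was introduced by de Bartolomeis and Iordan \cite{BI}. Their main theorem identifies $H^1(\fZ,\fd)$ with the solutions of the linearized integrability equations modulo gauge. In particular, if this group vanishes, every deformation is trivial to first order. Meersseman \cite{Me} built a Kuranishi theory for Levi flat manifolds fibering over the circle, the fibration being kept fixed, and showed that the rigid objects of that theory are the bundles with rigid fibre. For laminations by hyperbolic surfaces, in the transversely continuous category, non-rigidity was proved by Deroin \cite{De} and by Alvarez and Smith \cite{AS}.

Our aim is to decide whether the theorem of Fr\"olicher and Nijenhuis holds in this setting:
\begin{center}
\emph{if $L$ is compact and $H^1(\fZ,\fd)=0$, is $(\xi,J)$ rigid?}
\end{center}
We show that it fails in every odd dimension $\geqslant7$, even for smooth one-parameter deformations which keep the foliation fixed (Theorem \ref{counter}). On the other hand, the vanishing always makes deformations trivial to infinite order. It gives rigidity if $H^2(\fZ,\fd)$ is Hausdorff and $\fd$ has a tame generalized inverse in degree $0$ (Theorem \ref{criterion}). It gives rigidity with no further hypothesis if $\dim L=3$ or if $\xi$ is defined by a closed form, and we find all the examples in these two cases (Theorem \ref{classification}). We do not settle the question in dimension $5$.

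The counterexamples come from an elementary fact. Let $F\geqslant0$ be a function like $e^{-1/t^2}$, with a single flat zero, and require $W^2-F^2$ to be constant. At $W=F$ the linearized condition says that $F\dot W$ is constant, which forces $\dot W=0$. Nevertheless the solutions $\sqrt{F^2+c}$ tend to $F$ in the $C^\infty$ topology as $c\to0^+$.

In Section 2 we recall the complex of \cite{BI} and study its behaviour under blow-ups. In Section 3 we reproduce the above phenomenon with polynomial functional equations on the circle. Sections 4 and 5 realize the linearization of an arbitrary equation of this kind as the group $H^1(\fZ,\fd)$ of a compact Levi flat manifold. The theorems are stated and proved in Section 6.

The idea of encoding equations by points and lines goes back to von Staudt and Mn\"ev, and that of blowing up such configurations to prescribe a deformation space is taken from Vakil \cite{Va}. Here the configurations move with the transverse parameter, inside a quotient of a domain of $\PP^3=\C\PP^3$ of the kind studied by Kato \cite{Ka}.

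\section{The deformation complex of a Levi flat structure}

As in \cite{BI}, everything is of class $C^\infty$, and $\xi=\ker\gamma$ for a $1$-form $\gamma$. We fix a vector field $X$ with $\gamma(X)=1$. A function or section is called CR if it is smooth, and holomorphic along the leaves. Locally there are CR coordinates $(z,t)\in\C^n\times\R$ in which the leaves are the level sets of $t$.

\subsection{The complex $(\fZ,\fd)$}

Let $\mathcal Z^p$ be the space of real $p$-forms along the leaves, $d_b$ the differential along the leaves, and $\delta\alpha=d_b\alpha+\iota_Xd\gamma\wedge\alpha$. Let $\mathcal D^p$ be the space of $(0,p)$-forms along the leaves with values in $(\xi,J)$. For $V$ tangent to $\xi$ put $TV=[V,X]-\gamma([V,X])X$ and $H(V)=\frac12(TV+JTJV)$. Then $H\in\mathcal D^1$, and the complex of \cite{BI} is
\[
\fZ^p=\mathcal Z^p\oplus\mathcal D^p,\qquad
\fd(\alpha,P)=\big(\delta\alpha,\ \db P+(-1)^{p+1}\alpha^{0,p}\wedge H\big).
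\]
We identify a vector field $Y=fX+V$, where $V$ is tangent to $\xi$, with $(f,-V)\in\fZ^0$.

The pairs $(\xi',J')$ near $(\xi,J)$ are parametrized by the small elements $s=(\alpha,S)$ of $\fZ^1$. Namely, with $\omega(V)=V-\alpha(V)X$, one has $\xi'=\omega(\xi)$ and $J'=\omega(I+S)J(I+S)^{-1}\omega^{-1}$. We use two facts from \cite[Sections 8--10]{BI}. The derivative of the pull-back of $(\xi,J)$ by the flow of $Y$ is $\fd Y$. If $s$ is a Levi flat structure, then
\begin{equation}\label{MC}
\fd s=Q(s),
\end{equation}
where $Q(s)$ is a smooth function of the $1$-jet of $s$ which vanishes to second order at $0$.

\subsection{Infinitesimal automorphisms}

Let $\Theta$ be the sheaf of real vector fields whose flow preserves $(\xi,J)$. It is the kernel of $\fd$ in degree $0$. In CR coordinates its sections are the sums of a field $b(t)\partial_t$ and of a CR section of $\xi$.

\begin{lemma}\label{sheaf}
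i) $H^p(\fZ,\fd)=H^p(L,\Theta)$.

ii) Let $L=M\times I$, where $M$ is a complex manifold and $I$ is an interval or a circle. Write $\Theta=\Theta'\oplus\Theta''$, where $\Theta'$ consists of the fields $b(t)\partial_t$ and $\Theta''$ of the fields tangent to $M$. Then $H^1(L,\Theta')=0$ if $H^1(M,\R)=0$, and $H^1(L,\Theta'')=0$ if $H^1(M,T_M)=0$.
\end{lemma}

\begin{proof}
i) The complex $\fZ$ is an extension of $\mathcal Z$ by $\mathcal D$, and $\delta$ is locally conjugate to $d_b$. By the Poincar\'e and Dolbeault lemmas with a parameter, $\fZ$ is a fine resolution of $\Theta$.

ii) The hypotheses say that $d$, respectively $\db$, maps onto the closed forms of degree $1$. A continuous linear surjection $E_1\to E_2$ of Fr\'echet spaces induces a surjection $C^\infty(I,E_1)\to C^\infty(I,E_2)$, because $C^\infty(I,E_j)=C^\infty(I)\widehat\otimes_\pi E_j$ \cite[Chapters 43, 44, 50, 51]{Tr}. So primitives can be chosen smoothly in $t$.
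\end{proof}

\subsection{Blow-ups}

Let $Z\subset L$ be a closed submanifold given locally, in CR coordinates, by $z_1=\dots=z_c=0$ with $c\geqslant2$. Let $\nu_Z$ be the sheaf of CR sections of its normal bundle, and $\Theta_Z\subset\Theta$ the subsheaf of fields tangent to $Z$. The sequence $0\to\Theta_Z\to\Theta\to\nu_Z\to0$ is exact.

Blowing up $Z$ in each leaf gives a Levi flat manifold $\pi:L'\to L$. Indeed, a change of adapted coordinates has the form $z_i'=\sum_{j\leqslant c}f_{ij}z_j$ for $i\leqslant c$, with CR coefficients, so it lifts to the blow-up.

\begin{lemma}\label{blowup}
We have $\pi_*\Theta=\Theta_Z$ and $R^1\pi_*\Theta=0$. Hence there is a natural exact sequence
\begin{multline*}
0\to H^0(L',\Theta)\to H^0(L,\Theta)\to H^0(Z,\nu_Z)\\
\to H^1(L',\Theta)\to H^1(L,\Theta)\to H^1(Z,\nu_Z).
\end{multline*}
\end{lemma}

\begin{proof}
Locally $\pi$ is the product of an interval with the blow-up $\Delta'\to\Delta$ of a polydisc along a coordinate subspace. There is an exact sequence $0\to T_{\Delta'}\to\pi^*T_\Delta\to\mathcal Q\to0$, where $\mathcal Q$ is the tautological quotient bundle on the exceptional divisor. The sections of $\mathcal Q$ are those of the normal bundle of the centre, and $H^1(\Delta',\mathcal O)=0$. Therefore the holomorphic fields on $\Delta'$ are the lifts of the fields tangent to the centre, and $H^1(\Delta',T_{\Delta'})=0$. Since $\Delta'$ is simply connected, Lemma \ref{sheaf} gives the first assertion. The second follows from the Leray spectral sequence.
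\end{proof}

\section{Functional equations on the circle}

Let $S^1=\R\cup\{\infty\}$, and let $g$ be an orientation preserving diffeomorphism of $S^1$, with iterates $g^m$. We write $b(u)$ for the derivative of a map $u$ along a vector field $b$ on $S^1$.

\begin{definition}
A \emph{functional equation} is a system $E(x,x\circ g)=0$, where $E:\C^r\times\C^r\to\C^q$ is polynomial with coefficients in $\mathbb Q(i)$. A \emph{solution} is a smooth immersion $x:S^1\to\C^r$ which satisfies it. Consider the pairs $(a,\dot x)$, where $a$ is a real vector field on $S^1$ and $\dot x\in C^\infty(S^1,\C^r)$, such that
\begin{equation}\label{lin}
dE_{(x,x\circ g)}\big(\dot x,\ \dot x\circ g+a(x\circ g)\big)=0.
\end{equation}
We denote by $\mathcal T(x)$ the quotient of this space by the pairs $(b-g^*b,\,b(x))$, where $b$ is a real vector field.
\end{definition}

Thus $\mathcal T(x)$ is the space of first order deformations of $(g,x)$ modulo reparametrization of the circle.

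\subsection{An infinitesimally rigid solution which can be deformed}

The first lemma is an explicit instance of Kopell's observation \cite{Ko} that circle diffeomorphisms usually have small centralizers.

\begin{lemma}\label{g}
For small rational $\varepsilon>0$, the map
\[
g(t)=\frac{t(t^2+3)}{4(3t^2+1)}+\varepsilon t
\]
is a diffeomorphism of $S^1$ which preserves no nonzero smooth vector field. Moreover $\frac1{12}\leqslant g(t)/t\leqslant\frac78$ for real $t\ne0$.
\end{lemma}

\begin{proof}
Let $0\leqslant\varepsilon\leqslant\frac18$. The inequalities are clear, and
\[
g'(t)=\frac{3(t^2-1)^2}{4(3t^2+1)^2}+\varepsilon .
\]
So $g$ is a homeomorphism, and a diffeomorphism if $\varepsilon>0$. The function $\kappa=tg'/g$ is $1+O(t^2)$ at $0$ and $1+O(t^{-2})$ at $\infty$, uniformly in $\varepsilon$. Hence $\Pi_\varepsilon(t)=\prod_{m\in\Z}\kappa(g^mt)$ is continuous on $[0,\frac18]\times(0,\infty)$. The function $\Pi_0$ vanishes exactly on the orbit of $1$. Therefore $\Pi_\varepsilon$ is not constant for small $\varepsilon$.

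An invariant field vanishes at the hyperbolic fixed points $0$ and $\infty$. So it equals $u\,t\partial_t$, with $u$ continuous on $S^1$ and $u\circ g=\kappa u$. This gives $u(0)=\Pi_\varepsilon(t)u(\infty)$ for all $t>0$, whence $u(\infty)=0$. Then $u(t)=u(\infty)\prod_{m<0}\kappa(g^mt)=0$ for all $t\neq0$.
\end{proof}

Fix such a $g$, and put
\[
\phi(t)=\frac{t^2}{1+t^2},\qquad F(t)=\prod_{j\geqslant1}\phi(g^{-j}t),\qquad W_\tau(t)=\sqrt{F(t)^2+F(\tau)^2}.
\]
Then $F\circ g=\phi F$, $F(0)=0$ and $F(\infty)=1$.

\begin{lemma}\label{flat}
The function $F$ is smooth on $S^1$ and positive outside $0$. The function $W_\tau(t)$ is smooth in $(t,\tau)\in S^1\times\R$.
\end{lemma}

\begin{proof}
Near $\infty$ the map $g^{-1}$ is a holomorphic contraction, so the product converges in a complex neighbourhood of $\infty$. By the relation $F\circ g=\phi F$, the function $F$ is smooth and positive outside $0$.

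For $0<|t|<1$ let $N=O(1+|\log|t||)$ be the first integer with $|g^{-N}t|\geqslant1$. Near $t$ we have
\[
\log F=\sum_{j=1}^N(\log\phi)\circ g^{-j}+(\log F)\circ g^{-N}.
\]
By the chain rule, the $C^k$ norm of $g^{-j}$ grows at most exponentially in $j$. So each derivative of $\log F$ is bounded by a constant times a negative power of $|t|$. On the other hand $F(t)\leqslant\prod_{j=1}^m(12^jt)^2$ for every $m$. Consequently $F^{(k)}=O(F^{1-\eta})$ near $0$, for all $k$ and all $\eta\in(0,1)$. It follows that the derivatives of order $k$ of $W$ are $O(W^{1-k\eta})$ near $(0,0)$. Thus all the derivatives of $F$ and of $W$ tend to zero at the origin.
\end{proof}

\begin{proposition}\label{equation}
There is a functional equation with a smooth family of solutions $x_\tau$ such that $\mathcal T(x_0)=0$ and $\mathcal T(x_\tau)\cong\C$ for $\tau\ne0$.
\end{proposition}

\begin{proof}
The function $z=1/(t+i)$ embeds $S^1$ in $\C$. Its only zero is a simple zero at $\infty$, so $U=(F-1)/z$ is smooth. We have $z\circ g=R_1(z)$ and $\phi=R_2(z)$, where $R_1,R_2$ are rational functions over $\mathbb Q(i)$ without poles on $z(S^1)$. So $x_\tau=(z,F,U,W_\tau)$ solves the system
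\begin{gather*}
z\circ g=R_1(z),\qquad F\circ g=R_2(z)F,\qquad F=1+zU,\\
(W^2-F^2)\circ g=W^2-F^2,
\end{gather*}
in which we may clear the denominators.

Let $(a,\dot z,\dot F,\dot U,\dot W)$ satisfy \eqref{lin}. Write $\dot z=b(z)$ with $b$ a complex vector field. The first equation gives $a=b-g^*b$. So the imaginary part of $b$ is invariant, and it vanishes by Lemma \ref{g}. Each class therefore has a unique representative with $\dot z=0$, and for it $a=0$.

The next two equations now give $\dot F\circ g=\phi\dot F$ and $\dot F=z\dot U$. For $t\ne0$ we get $|\dot F(t)|\leqslant|\dot F(g^{-m}t)|\to|\dot F(\infty)|=0$. Hence $\dot F=\dot U=0$. The last equation says that $W_\tau\dot W$ is invariant by $g$, that is, constant. If $\tau\ne0$, then $W_\tau>0$ and the constant is arbitrary. If $\tau=0$, the constant is zero because $F(0)=0$, and then $\dot W=0$.
\end{proof}

\subsection{Elementary equations}

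From now on $g$ is again arbitrary.

\begin{definition}
A functional equation is \emph{elementary} if its unknowns are divided into singletons and triples, called \emph{blocks}, and if it consists of

1) the equation $w=uv$ for each triple $(u,v,w)$;

2) equations $x_j\circ g^e=\lambda x_i+\mu$, called \emph{links}, where $e\in\{0,1\}$, $\lambda,\mu\in\mathbb Q(i)$ and $\lambda\ne0$.

We require that each link joins two different blocks, and that no two links join the same pair of blocks. We only consider solutions in which the members of the triples vanish nowhere.
\end{definition}

\begin{lemma}\label{elementary}
Let $x_\tau$ be a smooth family of solutions of a functional equation. There is an elementary equation with a smooth family of solutions $\tilde x_\tau$, defined for small $\tau$, such that $\mathcal T(\tilde x_\tau)\cong\mathcal T(x_\tau)$.
\end{lemma}

\begin{proof}
The space $\mathcal T$ does not change when we add an unknown together with an equation expressing it in terms of the previous ones. First add the unknowns $x_i\circ g$. Then compute the nonzero components of $E$ step by step, by sums, products and nonconstant affine maps. For a large integer $c$, the identities
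\[
u+v=(v+c)\Big(1+\frac{u+c}{v+c}\Big)-2c,\qquad uv=(u+c)(v+c)-c(u+v)-c^2
\]
reduce these steps to affine maps, and to products and quotients of nowhere vanishing functions. Perform each product or quotient on a new triple, whose members are linked to the previous unknowns. The original equations now have the form $u=0$, which we write as a link $u=2u$. Finally, cut every link into three by inserting two new singletons.
\end{proof}

\section{The Levi flat manifold associated to a configuration}

Let $\sigma=\operatorname{diag}(2,2,1,1)$ act on $\PP^3$, and put
\[
\Lambda=\{u_0=u_1=0\}\cup\{u_2=u_3=0\},\qquad\Omega=\PP^3\setminus\Lambda .
\]
The logarithm of $(|u_0|^2+|u_1|^2)/(|u_2|^2+|u_3|^2)$ is a proper function on $\Omega$, and $\sigma$ adds $\log 4$ to it. So $\sigma$ generates a free, proper and cocompact action of $\Z$ on $\Omega$.

A \emph{moving point} is a smooth map $p:S^1\to\Omega$. A \emph{moving line} is a smooth map $\ell$ from $S^1$ to the set of projective lines contained in $\Omega$. We refer to $t\in S^1$ as the time. The \emph{shifts} of $p$ are the moving points $p^{[m]}(t)=\sigma^{-m}p(g^mt)$, and likewise for lines.

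\begin{definition}
A \emph{configuration} is a set of moving points (the marked points) and moving lines, made of finitely many orbits of the shift, such that:

(C1) distinct points are distinct at all times, and a point lying on a line at one time lies on it at all times;

(C2) each line contains at least two marked points, and at each time two distinct lines meet only at marked points;

(C3) the incidence graph is connected.

A \emph{motion} is a family of vectors $v_p(t)\in T_{p(t)}\PP^3$, smooth in $t$, with the following property. For every line $\ell$ and every $t$, the normal components of the $v_p(t)$, $p\in\ell$, are the values of a holomorphic section of the normal bundle of $\ell(t)$.
\end{definition}

In other words, collinear points stay collinear to first order. The normal bundle is $\mathcal O(1)^2$, so the section is determined by its values at two points. In particular it is smooth in $t$.

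Let $\mathcal M$ be the space of motions. The shift acts on it through $d\sigma^{-1}$ and composition with $g$. Let $\fg$ be the space of pairs $(b,A)$, where $b$ is a real vector field on $S^1$ and $A\in C^\infty(S^1,\mathfrak{sl}_4(\C))$. Such a pair defines the motion $v_p=A(p)-b(p)$. In this section we assume that $\fg\to\mathcal M$ is injective.

Let $n=3+k\geqslant3$, and let $(y_j)$ be a projective frame of $\PP^k$, reduced to one point if $k=0$. The group $\Z$ acts on the Levi flat manifold
\[
L_0=\Omega\times\PP^k\times S^1\qquad\text{by}\qquad(u,y,t)\mapsto(\sigma u,y,g(t)).
\]
Let $\pi:L_1\to L_0$ be the blow-up of the union $C$ of the circles $\{(p(t),y_j,t)\}$, where $p$ is a marked point. Consider the submanifolds $Z\subset L_0$ whose slices at time $t$ are
\[
\ell(t)\times\{y_j\},\qquad\text{or, if }k\geqslant1,\qquad\{p(t)\}\times\PP^k .
\]
They form a locally finite family and have complex codimension at least $2$. Two of them meet only along $C$, where their tangent spaces inside the leaf have zero intersection. So their strict transforms $Z'\subset L_1$ are disjoint. Let $L_2\to L_1$ be the blow-up of all the $Z'$. Then
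\[
L=L_2/\Z
\]
is a compact connected Levi flat manifold of dimension $2n+1$.

\begin{lemma}\label{invariants}
The only $\Z$-invariant element of $H^1(L_0,\Theta)$ is $0$.
\end{lemma}

\begin{proof}
Let $B=\PP^3\times\PP^k\times S^1$. By Hartogs' theorem, the direct image of $\Theta$ under the inclusion $L_0\subset B$ is the sheaf $\Theta$ of $B$. By Lemma \ref{sheaf}, $H^1(B,\Theta)=0$. By the Leray spectral sequence, a class on $L_0$ is therefore zero as soon as it vanishes on the intersection of $L_0$ with each member of an open cover of $B$.

Use the products of the standard affine charts with $S^1$. Each intersection has the form $D=(\C^2\setminus0)\times\C^{n-2}\times S^1$, with the action $(z,w,t)\mapsto(2^{\pm1}z,w,g(t))$. By Lemma \ref{sheaf}, $H^1(D,\Theta')=0$, and $\Theta''$ has no first cohomology on $\{z_1\ne0\}$ or on $\{z_2\ne0\}$. The Mayer--Vietoris sequence then identifies $H^1(D,\Theta)$ with the space of convergent Laurent series
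\[
\sum_{i,j\leqslant-1}z_1^iz_2^j\big(c_{ij}(w,t)\cdot\partial_z+c'_{ij}(w,t)\cdot\partial_w\big).
\]
For an invariant class, each coefficient satisfies $c(w,t)=2^{d}c(w,g(t))$, where $d=\pm(i+j-1)$ or $d=\pm(i+j)$. In both cases $d\neq0$. Taking the maximum of $|c(w,t)|$ over $t$, we get $c=0$.
\end{proof}

\begin{proposition}\label{cohomology}
$H^1(L,\Theta)\cong(\mathcal M/\fg)^{\Z}$.
\end{proposition}

\begin{proof}
By Hartogs' theorem, $H^0(L_0,\Theta)=\fg\oplus C^\infty(S^1,\mathfrak{sl}_{k+1}(\C))$. This space injects into $H^0(C,\nu_C)$. Lemmas \ref{blowup} and \ref{invariants} give $H^0(L_1,\Theta)=0$ and
\[
H^1(L_1,\Theta)^\Z=\big(H^0(C,\nu_C)/H^0(L_0,\Theta)\big)^\Z .
\]
It follows that $H^0(L_2,\Theta)=0$. So the spectral sequence of the covering $L_2\to L$ gives $H^1(L,\Theta)=H^1(L_2,\Theta)^\Z$.

The normal bundle of $Z'$ is the pull-back of that of $Z$, twisted by minus the exceptional divisor. Hence $\pi_*\nu_{Z'}$ is the sheaf of sections of $\nu_Z$ which vanish on $C\cap Z$. In a leaf, the normal bundle of $Z$ is $\mathcal O(1)^2\oplus\mathcal O^k$ for the first type of $Z$, and it is trivial for the second type. By (C2), $H^0(Z',\nu_{Z'})=0$. So Lemma \ref{blowup} gives
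\[
H^1(L_2,\Theta)=\ker\Big(H^1(L_1,\Theta)\to\prod_ZH^1(Z',\nu_{Z'})\Big).
\]

The map $H^1(Z,\pi_*\nu_{Z'})\to H^1(Z',\nu_{Z'})$ is injective, and on $L_0$ we have a commutative diagram with exact rows
\[
\begin{CD}
0@>>>\Theta_C@>>>\Theta@>>>\nu_C@>>>0\\
@.@VVV@VVV@VVV@.\\
0@>>>\pi_*\nu_{Z'}@>>>\nu_Z@>>>\nu_Z|_{C\cap Z}@>>>0 .
\end{CD}
\]
Therefore the class of a section of $\nu_C$ lies in the above kernel if and only if, for every $Z$, its component normal to $Z$ extends to a section of $\nu_Z$.

Write the section as $(v_{p,j},w_{p,j})$, according to the factors $\PP^3$ and $\PP^k$. The second type of $Z$ requires that $v_{p,j}=v_p$ be independent of $j$. By (C3), the first type then requires that $(v_p)$ be a motion and that $w_{p,j}=w_j$ be independent of $p$. Since $\mathfrak{sl}_{k+1}(\C)\to\bigoplus_jT_{y_j}\PP^k$ is an isomorphism, the quotient of the space of such sections by $H^0(L_0,\Theta)$ is $\mathcal M/\fg$. All these identifications commute with the action of $\Z$.
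\end{proof}

\section{The configuration associated to a functional equation}

In this section \emph{rational} means defined over $\mathbb Q(i)$.

\subsection{Rigid sets of rational points and lines}

Motions of a finite set of fixed points and lines are defined as above, without the time. We shall often use the following remark. A motion which vanishes at two points of a line is tangent to this line at all its marked points. So it vanishes at a marked intersection point of two such lines.

\begin{lemma}\label{rigidset}
Let $K\subset\PP^3$ be a closed set contained in a countable union of smooth images of real manifolds of dimension $\leqslant3$. Let $\Sigma$ be a finite set of rational points outside $K$. There is a finite set $\mathcal R\supset\Sigma$ of rational points and lines, all disjoint from $K$, such that:

i) its incidence graph is connected, and each line contains at least two of its points;

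ii) every motion of $\mathcal R$ is induced by an element of $\mathfrak{sl}_4(\C)$.
\end{lemma}

\begin{proof}
For $p\notin K$, the projection of $K$ from $p$ is a closed null set of $\PP^2$. So the lines through $p$ which avoid $K$ form a dense open set. The same then holds among all lines.

In affine coordinates with basis $e_1,e_2,e_3$, let $D$ be the set of the $15$ points at infinity with directions $e_j$ and $e_j-\zeta e_l$, where $j<l$ and $\zeta^4=1$. They lie on the three sides of a triangle. There are also $16$ lines through the triples
\[
e_1-\zeta e_2,\qquad e_2-\zeta'e_3,\qquad e_1-\zeta\zeta'e_3 .
\]
After a generic rational projective change of coordinates, these $19$ lines and the lines joining $0$ to $D$ avoid $K$. So do all the lines joining $D$ to a small open cube $B\subset\C^3$ centred at $0$.

Through each point of $\Sigma$ choose two rational lines which avoid $K$ and meet $B$. On each of them choose two rational points of $B$. Choose $N$ such that the grid $\Gamma=B\cap N^{-1}\Z[i]^3$ contains these points and $e_1/N$. The points of $\mathcal R$ are those of $D\cup\Gamma\cup\Sigma$. Its lines are the $19$ lines at infinity, the lines joining $\Gamma$ to $D$, and the lines chosen through $\Sigma$. Property i) is clear.

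Let $v$ be a motion. After subtracting a projective field, we may assume that $v$ vanishes at $0$ and at the vertices of the triangle. At the point $e_j-\zeta e_l$ it is then tangent to a side; let $f_{jl}(\zeta)$ be the corresponding logarithmic derivative of $\zeta$. The $16$ lines give
\[
f_{12}(\zeta)+f_{23}(\zeta')=f_{13}(\zeta\zeta').
\]
Averaging over $\zeta'$ or over $\zeta$ shows that $f_{12}$ and $f_{23}$ are constant, and $f_{13}$ is their sum. At $e_1/N$ the motion is parallel to $e_1$. Subtracting a diagonal linear field, we may thus assume that $v$ vanishes on $D$, at $0$ and at $e_1/N$.

Suppose that $v$ vanishes at two neighbours $x$ and $x+\zeta e_j/N$ in $\Gamma$. A point $x+\zeta'e_l/N$ of $\Gamma$ with $l\ne j$ is joined to them by two distinct lines with directions in $D$, so $v$ vanishes there. Repeating the argument, we see that $v$ vanishes at all the neighbours of $x$. By induction it vanishes on $\Gamma$, and hence on $\Sigma$.
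\end{proof}

\subsection{Products and links}

Let $x$ be a solution of an elementary equation, and let $e_1,\dots,e_4$ now be the standard basis of $\C^4$. Choose a matrix $A_\alpha\in GL_4(\C)$ for each block $\alpha$. To each unknown $x_i$ we attach an affine map $\iota_i:\C\to\C^4$. For a singleton it is $s\mapsto A_\alpha(e_1-se_2)$. For the members of a triple $(u,v,w)$ the maps are, in this order,
\[
A_\alpha(e_1-se_2),\qquad A_\alpha(e_2-se_3),\qquad A_\alpha(e_1-se_3).
\]
The constant line parametrized by $\iota_i$ is called an \emph{axis}. On it we mark the \emph{variable point} $p_i(t)=[\iota_i(x_i(t))]$.

For a triple, the points with parameters $u,v,w$ are collinear if and only if $w=uv$, and this equivalence also holds to first order. We mark the three vertices $[A_\alpha e_j]$, $j\leqslant3$, and we add the \emph{variable line} through the three variable points.

For a link $x_j\circ g^e=\lambda x_i+\mu$, put $\jmath(s)=\sigma^{-e}\iota_j(\lambda s+\mu)$, so that $p_j^{[e]}(t)=[\jmath(x_i(t))]$. Suppose that the lines parametrized by $\iota_i$ and $\jmath$ are skew. In a suitable basis, the vectors $\iota_i(s)$, $\jmath(s')$ and $(\iota_i+\jmath)(s'')$ are
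\[
(1,s,0,0),\qquad(0,0,1,s'),\qquad(1,s'',1,s'').
\]
The three points are collinear if and only if $s=s'=s''$, and again this holds to first order. We add the axis parametrized by $\iota_i+\jmath$, the variable point with parameter $x_i(t)$ on it, and the variable line through this point, $p_i$ and $p_j^{[e]}$.

Finally, we add all the shifts of these points and lines.

\begin{lemma}\label{general}
One can choose rational matrices $A_\alpha$ such that, at all times:

a) all the lines lie in $\Omega$;

b) for each link, $\iota_i$ and $\jmath$ parametrize skew lines;

c) any two of the lines are distinct, and they are disjoint unless they have a common marked point by construction.

These properties persist for the solutions which are $C^0$ close to $x$.
\end{lemma}

\begin{proof}
For a given time and a given line, link or pair of lines, the requirement is the nonvanishing of one of finitely many minors, which are polynomials in the $A_\alpha$. We first check that it can be met, so that it holds for generic matrices.

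For any $A\in GL_4(\C)$, a change of the matrices moves all the lines of a given block, or of a given link, by $A$. For a link from $x_i\in\alpha$ to $x_j\in\beta$, one replaces $A_\alpha$ by $AA_\alpha$ and $A_\beta$ by $\sigma^eA\sigma^{-e}A_\beta$. This gives a). Property b) is clear since $\alpha\neq\beta$. For c) we distinguish three cases.

\emph{The two lines come from the same block or the same link.} If they have the same shift, they are distinct and meet by construction. Otherwise they can be made equal to $\sigma^mA\ell_1$ and $\sigma^{m'}A\ell_2$, where $m\ne m'$, the lines $\ell_1,\ell_2$ are fixed, and $A$ is arbitrary. The line $\ell_0=\{[a:b:a:b]\}$ is disjoint from $\sigma^{m-m'}\ell_0$. Choose a line skew to $\ell_0,\ell_1,\ell_2$, and let $A$ contract its complement strongly towards $\ell_0$. Then $A\ell_1$ and $A\ell_2$ are close to $\ell_0$, and our two lines are disjoint.

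\emph{They come from two different blocks.} Then they can be moved independently. Together with the first case, this shows that generically the marked points of the shifted blocks are distinct, and lie on lines of shifted blocks only by construction.

\emph{The remaining case.} One of the lines, $\ell$, comes from a link between blocks $\alpha$ and $\beta$, where $A_\beta$ does not enter into the other line $\ell'$. We use here that two links never join the same blocks. Let $A_\beta$ vary. If $\ell$ is an axis, it becomes a generic line. If $\ell$ is a variable line, it becomes a generic line through its marked point $p$ in a shift of $\alpha$. So it suffices to see that generically $p\in\ell'$ only by construction. We know this if $\ell'$ comes from a block. If $\ell'$ comes from a link, this link involves a block $\beta'\ne\alpha$. When $A_{\beta'}$ varies, $p$ stays fixed, and $\ell'$ becomes a generic line, or a generic line through a marked point $p'$ of a shifted block. It contains $p$ only if $p=p'$.

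We now let the time vary. The minors are polynomials in $\mathbf A=(A_\alpha)$ with coefficients smooth in $t$. Suppose that a requirement fails at $(t,\mathbf A)$. One of its minors is a nonzero polynomial at time $t$, and vanishes at $\mathbf A$. So some derivative $h$ of this minor with respect to $\mathbf A$, possibly of order $0$, satisfies $h=0$ and $\partial_{\mathbf A}h\ne0$ at $(t,\mathbf A)$. These conditions define a submanifold of real codimension $2$. As $t$ is one real parameter, its projection to the space of matrices has measure zero. Hence almost every $\mathbf A$ satisfies a), b), c) at all times.

When a) holds, the unshifted lines stay in a compact subset of $\Omega$, also after a small change of $(\mathbf A,x)$. Since $\sigma$ acts properly, only finitely many pairs of lines, up to shift, have to be tested in c). So the three properties together are open in $(\mathbf A,x)$, and $\mathbf A$ can be taken rational.
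\end{proof}

On each line, the points marked by construction are distinct at all times. Every marked point lies on some line. Therefore c) implies (C1): there are no coincidences or incidences other than the constructed ones.

\subsection{The configuration and its motions}

Let $K$ be the union of $\Lambda$ and of all the positions of the variable points and variable lines. It is invariant by $\sigma$. It is closed, because the shifts accumulate only on $\Lambda$. So it satisfies the hypothesis of Lemma \ref{rigidset}. By Lemma \ref{general}, an axis meets $K$ only along the curve described by its variable point.

Let $\Sigma\subset\PP^3\setminus K$ consist of two rational points on each unshifted axis, of a rational projective frame, and of the image of this frame by $\sigma$. Let $\mathcal R$ be given by Lemma \ref{rigidset}. We add the sets $\sigma^m\mathcal R$, $m\in\Z$, as constant points and lines. We also mark all the intersection points of distinct constant lines; they lie outside $K$ and form finitely many orbits. The result satisfies (C1), (C2) and (C3), so it is a configuration.

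The union of the lines of $\mathcal R$ is compact in $\Omega$. So it still avoids $K$ after a $C^0$ small change of the solution, and the same constant points and lines can be used for all nearby solutions.

\begin{proposition}\label{motions}
For this configuration the map $\fg\to\mathcal M$ is injective, and $(\mathcal M/\fg)^\Z\cong\mathcal T(x)$.
\end{proposition}

\begin{proof}
At time $t$, a motion is induced on $\sigma^m\mathcal R$ by an element of $\mathfrak{sl}_4(\C)$. Two consecutive sets $\sigma^m\mathcal R$ share a frame, so this element is independent of $m$ and smooth in $t$. After we subtract it, the motion vanishes at two points of each constant line. Hence it vanishes at all the constant marked points, and the variable points move along their axes.

The point $p_i^{[m]}$ has parameter $x_i\circ g^m$ on its axis. Let $\eta_m:S^1\to\C^r$ collect the velocities of these parameters. The conditions imposed by the variable lines determine the velocities of the third points of the links, and otherwise amount to
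\[
\rho_m:=dE_{(x\circ g^m,\,x\circ g^{m+1})}(\eta_m,\eta_{m+1})=0,\qquad m\in\Z .
\]
The pair $(b,0)\in\fg$ gives $\eta_m=-b(x\circ g^m)$. As $x$ is an immersion, $\fg\to\mathcal M$ is injective. Thus $\mathcal M/\fg$ is the space of sequences $(\eta_m)$ with all $\rho_m=0$, modulo the sequences $(b(x\circ g^m))$.

The shift sends $(\eta_m)$ to $(\eta_{m-1}\circ g)$. So a class is invariant if and only if, for a real vector field $a$ which is then unique,
\[
\eta_{m+1}=\eta_m\circ g+a(x\circ g^{m+1}),\qquad m\in\Z .
\]
This recursion determines the sequence from $(a,\eta_0)$. It implies
\[
\rho_{m+1}=\rho_m\circ g+a\big(E(x\circ g^{m+1},x\circ g^{m+2})\big)=\rho_m\circ g .
\]
The conditions $\rho_m=0$ therefore reduce to $\rho_0=0$, which is \eqref{lin} for $(a,\eta_0)$. Finally, the sequence $(b(x\circ g^m))$ corresponds to the pair $(b-g^*b,b(x))$.
\end{proof}

\section{Vanishing of the first cohomology group and rigidity}

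\subsection{Non-rigidity}

\begin{theorem}\label{realization}
Let $x_\tau$ be a smooth family of solutions of a functional equation, and let $n\geqslant3$. There are a compact connected manifold $L$ of dimension $2n+1$ and a smooth family $(\xi,J_\tau)$ of Levi flat structures on $L$, defined for small $\tau$, such that the group $H^1(\fZ,\fd)$ of $(\xi,J_\tau)$ is isomorphic to $\mathcal T(x_\tau)$.
\end{theorem}

\begin{proof}
By Lemma \ref{elementary} we may assume that the equation is elementary. Section 5 gives configurations depending smoothly on $\tau$ near $0$, and Section 4 gives Levi flat manifolds $L(\tau)$. By Propositions \ref{cohomology} and \ref{motions}, $H^1(L(\tau),\Theta)\cong\mathcal T(x_\tau)$.

The blow-ups can be performed with the two parameters $(t,\tau)$. So the $L(\tau)$ are the fibres of a proper submersion onto an interval, and $(t,\tau)$ is locally a submersion on its total space. Choose a lift of $\partial_\tau$ which is tangent to the foliation $dt=0$. Its flow identifies $L(\tau)$ with $L=L(0)$ and preserves the foliations.
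\end{proof}

Theorem \ref{realization} and Proposition \ref{equation} give our main result.

\begin{theorem}\label{counter}
For every $n\geqslant3$ there are a compact connected manifold $L$ of dimension $2n+1$ and a smooth family $(\xi,J_\tau)_{|\tau|<\tau_0}$ of Levi flat structures on $L$ such that
\[
\dim_\R H^1(\fZ,\fd)=\begin{cases}0&\text{for }\tau=0,\\ 2&\text{for }\tau\ne0.\end{cases}
\]
In particular no $(\xi,J_\tau)$ with $\tau\ne0$ is isomorphic to $(\xi,J_0)$. Thus $H^1(\fZ,\fd)=0$ does not imply rigidity, and $\dim H^1(\fZ,\fd)$ is not upper semicontinuous.
\end{theorem}

\subsection{Rigidity in arbitrary dimension}

We write $\|\cdot\|_k$ for the $C^k$ norms. Part 2) of the next theorem is modelled on Hamilton's criterion \cite{H1}, with the second tame operator replaced by a closed range condition. Its proof uses the iteration scheme of Moser \cite{Mo}.

\begin{theorem}\label{criterion}
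Let $L$ be compact and suppose that $H^1(\fZ,\fd)=0$.

1) For every smooth deformation $(\xi_\tau,J_\tau)$ of $(\xi,J)$ there is an isotopy $\Phi_\tau$ such that $\Phi_\tau^*(\xi_\tau,J_\tau)$ agrees with $(\xi,J)$ to infinite order at $\tau=0$.

2) Suppose moreover that $\fd\fZ^1$ is closed in $\fZ^2$, and that there is a linear map $G:\fZ^1\to\fZ^0$ with $\fd G\fd=\fd$ and $\|Gs\|_k\leqslant C_k\|s\|_{k+r}$ for some $r$ and all $k$. Then $(\xi,J)$ is rigid.
\end{theorem}

\begin{proof}
1) Suppose that the deformation is given by $s_\tau=\tau^ks+O(\tau^{k+1})$ with $k\geqslant1$. By \eqref{MC}, $\fd s=0$, so $s=\fd Y$. Pulling back by the flow of $Y$ at time $-\tau^k$ makes the deformation $O(\tau^{k+1})$. The Taylor series in $\tau$ of the successive compositions of these flows stabilize. Borel's lemma, applied in an exponential chart, gives an isotopy with the limit series.

2) The continuous operator $I-\fd G$ vanishes on $\fd\fZ^0$, which is the kernel of $\fd$ in $\fZ^1$. By the open mapping theorem there is $m\geqslant r+1$ such that $\|s-\fd Gs\|_0\leqslant C\|\fd s\|_{m-1}$. If $s$ is a Levi flat structure with $\|s\|_m$ small, \eqref{MC} gives
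\[
\|s-\fd Gs\|_0\leqslant C\|s\|_m^2 .
\]

Let $\Phi_Y(p)=\exp_pY(p)$ for a fixed metric. The value of $\Phi_Y^*s$ at $p$ is a smooth function of the $1$-jet of $Y$ at $p$ and of $s(\Phi_Y(p))$. For small $\|s\|_1$ and $\|Y\|_1$, Taylor's formula and the tame estimates for composition \cite[Part II]{H2} give
\begin{align*}
\|\Phi_Y^*s-s-\fd Y\|_0&\leqslant C(\|s\|_1+\|Y\|_1)\|Y\|_1,\\
\|\Phi_Y^*s\|_k&\leqslant C_k(\|s\|_k+\|Y\|_{k+1}).
\end{align*}
Let $\mathcal S_\theta$, $\theta\geqslant1$, be smoothing operators, so that $\|\mathcal S_\theta Y\|_{k+l}\leqslant C_{k,l}\theta^l\|Y\|_k$ and $\|Y-\mathcal S_\theta Y\|_k\leqslant C_{k,l}\theta^{-l}\|Y\|_{k+l}$. For $Y=-\mathcal S_\theta Gs$, the Levi flat structure $s'=\Phi_Y^*s$ satisfies
\begin{equation}\label{step}
\|s'\|_0\leqslant C\big(\|s\|_m^2+\theta^{-9m}\|s\|_{10m}\big),\qquad
\|s'\|_k\leqslant C_k\theta^m\|s\|_k\quad(k\geqslant m).
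\end{equation}

Starting from $s_0$, iterate this step with $\theta_{j+1}=\theta_j^{3/2}$, and call $s_j$ and $Y_j$ the resulting structures and fields. If $\theta_0$ is large and $\|s_0\|_{10m}$ is small, then for all $j$
\[
\|s_j\|_0\leqslant\theta_j^{-3m},\qquad\|s_j\|_{10m}\leqslant\theta_j^{3m}.
\]
Indeed, these bounds give $\|s_j\|_m\leqslant C\theta_j^{-12m/5}$ by interpolation. Then \eqref{step} bounds the two norms of $s_{j+1}$ by $C\theta_j^{-24m/5}$ and $C\theta_j^{4m}$, which closes the induction.

For every $k\geqslant m$, \eqref{step} also gives $\|s_j\|_k\leqslant C_k^j\theta_j^{2m}\|s_0\|_k=O(\theta_j^{3m})$. Interpolating between $C^0$ and $C^{3k}$, we get $\|s_j\|_k=O(\theta_j^{-m})$. So $\sum_j\|Y_j\|_k$ is finite for all $k$. Moreover $\sum_j\|Y_j\|_1\leqslant C\sum_j\theta_j^{-12m/5}$ is small. Hence $\Phi_{Y_0}\circ\dots\circ\Phi_{Y_j}$ converges in $C^\infty$ to a diffeomorphism $\Phi$, and $\Phi^*s_0=0$.
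\end{proof}

\subsection{Closed forms and dimension three}

If $H^1(\fZ,\fd)=0$, then every $\db$-closed $P\in\mathcal D^1$ can be written
\begin{equation}\label{solve}
P=\db V+fH,\qquad f\text{ real},\quad\delta f=0 .
\end{equation}
We shall compare the complex structure of the left hand side with the reality of $f$. For the use of quadratic differentials in the next lemma, compare \cite{De}.

\begin{lemma}\label{sphere}
If $L$ is compact and connected, $\dim L=3$ and $H^1(\fZ,\fd)=0$, then some leaf is a sphere.
\end{lemma}

\begin{proof}
The elements of $\mathcal D^1$ are the Beltrami differentials along the leaves, and all of them are closed. On a given leaf, a solution of $\delta f=0$ is determined by its value at one point. So \eqref{solve} has the following consequence.

$(*)$ \emph{A $\C$-linear form on $\mathcal D^1$ which vanishes on $\db\mathcal D^0$, and depends only on the restriction to one leaf, is zero.} Indeed, its image has real dimension at most $1$.

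Suppose that a leaf $M$ carries an integrable holomorphic quadratic differential $q\ne0$. The form $P\mapsto\int_MqP$ is nonzero, since it is given by a nonzero finite measure on $L$. It vanishes on $\db V$ by Stokes' formula: the $1$-form $qV$ and its differential are integrable for the complete metric induced by $L$. This contradicts $(*)$. The only Riemann surfaces without such a differential are the spheres with at most three punctures \cite{GL}. So every leaf is of this type.

Assume that no leaf is compact. Choose a metric on $L$ which is conformal on the leaves. Exhaust a leaf by removing the discs $|z|<e^{-u}$ around the punctures. The area $A(u)$ and the length $l(u)$ of the boundary satisfy $l^2\leqslant CA'$, so $\liminf l/A=0$. A limit of the normalized integration currents is thus a nonzero closed positive current along the leaves. Such a current is given by a holonomy invariant transverse measure $m$ \cite{Su}.

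By Sacksteder's theorem \cite{Sa}, an exceptional minimal set contains a leaf with a contracting holonomy map. Such a set cannot lie in the support of $m$, for the fixed point of the contraction would be transversely isolated in this support. So the only minimal set contained in the support is $L$. Thus all the leaves are dense, and $m$ has full support and no atoms.

Let $\psi_s$ move each point along the orbit of $X$ by an arc of measure $s$. By the invariance of $m$, it maps leaves diffeomorphically onto leaves. The displacement tends uniformly to zero with $s$, so these maps are quasiconformal, with dilatation tending to $1$ as $s\to0$. In particular all the leaves have the same number of punctures. We now construct a quadratic differential $q$ along the leaves which is measurable, integrable and nonzero with respect to $m$, and holomorphic on almost every plaque.

If there are two or three punctures, take on each leaf the unique holomorphic quadratic differential with leading term $dz^2/z^2$ at every puncture. In normalized uniformizations of a leaf $M$ and of $\psi_s(M)$, the map $\psi_s$ becomes a quasiconformal homeomorphism of the sphere fixing $0,1,\infty$. It tends uniformly to the identity as $s\to0$. By the Cauchy estimates on the plaques, $q$ is continuous on $L$.

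If the leaves are planes, $L$ is a $3$-torus by Rosenberg's theorem \cite{Ro}. The homology class of $m$ is nonzero, because it has positive intersection with a closed transversal. So there are closed $1$-forms $\alpha,\beta$ with $\int\alpha\wedge\beta\,dm\ne0$. Consider the Hilbert space of real $1$-forms along the leaves, with squared norm $\int\theta\wedge*\theta\,dm$. Let $\theta$ be the projection of $\alpha$ on the orthogonal complement of $d_bC^\infty(L)$. It is weakly closed and coclosed, so it is harmonic on almost every plaque by Weyl's lemma. It is nonzero, since $\int\theta\wedge\beta\,dm=\int\alpha\wedge\beta\,dm$. Take $q=(\theta+i*\theta)^2$.

In both cases $P\mapsto\int qP\,dm$ is a nonzero $\C$-linear form. A partition of unity shows that it vanishes on $\db\mathcal D^0$. As the leaves are dense, this contradicts $(*)$.
\end{proof}

\begin{theorem}\label{classification}
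Let $L$ be compact and connected. Suppose that $\dim L=3$, or that $\xi$ is defined by a closed $1$-form. The following are equivalent:

i) $H^1(\fZ,\fd)=0$;

ii) $(L,\xi,J)$ is the mapping torus of an automorphism of a compact connected complex manifold $M$ with $H^1(M,\R)=H^1(M,T_M)=0$.

They imply that $(\xi,J)$ is rigid. In dimension $3$ the only such structure is $\C\PP^1\times S^1$.
\end{theorem}

\begin{proof}
Assume i). In dimension $3$, Lemma \ref{sphere} and Reeb's stability theorem show that the foliation is a fibration by spheres over the circle. So in all cases we may take $\gamma$ closed. Then $\delta=d_b$ and $\db H=0$. By \eqref{solve}, $iH=\db V+fH$ with $f$ real and constant on the leaves. Hence $H=\db V'$ with $V'=(i-f)^{-1}V$, and $X-V'$ is an infinitesimal automorphism. Replacing $X$ by this field we get $H=0$, so that $\fd=d_b\oplus\db$.

Suppose that the group of periods of $\gamma$ is not cyclic, so that the leaves are dense. By i), every closed $1$-form on $L$ can be written $du+h\gamma$. Then $dh\wedge\gamma=0$, so $h$ is constant. Thus $b_1(L)=1$, which is absurd. (This is a special case of an obstruction in \cite{GZ}.) So the leaves are the fibres of a fibration over the circle, and the flow of $X$ presents $L$ as the mapping torus of an automorphism of a leaf $M$.

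Over an arc of the circle, the complex $\fZ$ of such a mapping torus is the sum of the de Rham complex of $M$ and of the Dolbeault complex of $T_M$, with a parameter. A nonzero class of degree $1$ on $M$, multiplied by a bump function of the parameter, gives a nonzero class on $L$. This proves ii).

Conversely, assume ii). Hodge theory on $M$ and a partition of unity on the circle give operators $G$ and $G'$, bounded in every $C^k$ norm, with $\fd G+G'\fd=I$ on $\fZ^1$. This proves i). It also shows that $\fd G\fd=\fd$ and that $\fd\fZ^1=\ker(I-\fd G')$ is closed. So Theorem \ref{criterion} gives rigidity. Finally, the mapping torus of an automorphism of $\C\PP^1$ is a product, because $PGL_2(\C)$ is connected.
\end{proof}

\begin{remark}
By Theorems \ref{counter} and \ref{classification}, the implication ``$H^1(\fZ,\fd)=0\Rightarrow$ rigid'' for compact Levi flat manifolds is true in dimension $3$ and false in dimensions $7,9,11,\dots$. Our construction does not reach dimension $5$, since it needs lines of codimension at least $2$ in the leaves. It uses a flat function, so it also leaves open the case of real analytic structures.
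\end{remark}

\end{document}
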